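\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{colo}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Free interpolation for the Dirichlet space: analytic and Sobolev traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ consist of a separated sequence in the unit disc and a Borel subset of the circle. We determine when all the data that the Sobolev space $H_1(\DD)$ interpolates on $K$ can also be interpolated by analytic functions with finite Dirichlet integral. This happens if and only if $K$ is porous in the sense of condenser capacity, and if and only if the trace of the Dirichlet space on $K$ is closed under complex conjugation. On such sets we describe the traces of the Dirichlet space and of its multipliers. Chalmoukis' capacitary criterion for onto interpolation extends from sequences of finite measure to all porous sequences, and it fails in general.
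\end{abstract}

\maketitle

\section{Introduction}

Analytic interpolation is called \emph{free} when analyticity imposes no condition on the data beyond those obeyed by all functions of the same size and smoothness. For each space of analytic functions, a basic problem is to find the sets on which this happens. We solve it for the Dirichlet space, for separated sequences and boundary sets together.

\subsection{The Hardy space and the H\"older classes}
There are two classical models. By the theorems of Carleson \cite{C58} and Shapiro and Shields \cite{SS}, the trace of $H^2$ on $\{z_j\}$ is the natural weighted $\ell^2$ space exactly when the sequence is separated and $\sum(1-|z_j|)\delta_{z_j}$ is a Carleson measure. By a theorem of Dyn'kin \cite{Dy}, every H\"older function on a closed set $E\subseteq\TT$ extends to an analytic function of the same class exactly when $E$ is porous. This means that every arc contains a subarc of comparable length which misses $E$. See also Bruna \cite{Br}.

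\subsection{The Dirichlet space}
The Dirichlet space $\cD$ is normed by $\|f\|^2=\|f\|_{H^2}^2+\frac1\pi\int_\DD|f'|^2dA$. The square norm $d(z)$ of its reproducing kernel at $z$ is comparable to $1+d_h(0,z)$, where $d_h$ is the hyperbolic distance. A sequence is \emph{weakly separated} if $d_h(z_i,z_j)\ge c\,(1+d_h(0,z_i))$ for $i\ne j$. It has \emph{finite measure} if $\sum 1/d(z_j)<\infty$.

Bishop \cite{Bi} and Marshall and Sundberg \cite{MS} found the sequences whose trace equals $\{w:\sum|w_j|^2/d(z_j)<\infty\}$; see also \cite{Bo}. If the trace contains this space, the sequence is called \emph{onto interpolating}. Bishop showed that this is equivalent to strong separation, a result extended to all complete Pick spaces in \cite{CDH}. Arcozzi, Rochberg and Sawyer \cite{ARS} gave examples of infinite measure. On the circle, Peller and Khrushchev \cite{PK} proved that every continuous function on a compact set of capacity zero is the trace of a function in $\cD$. For recent work on the related problem of zero sets, see \cite{HR,BEK}.

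Our starting point is the paper of Chalmoukis \cite{Ch}. He considers interpolation in $H_1=W^{1,2}(\DD)$ by functions which are constant on small hyperbolic discs around the nodes. He proves that onto interpolation for $H_1$ is equivalent to weak separation together with a condenser capacity condition, which he calls (CC). He then proves that \emph{for sequences of finite measure}, onto interpolation for $\cD$ and for $H_1$ are equivalent, and he asks whether finite measure can be dropped.

These results concern a target space fixed in advance, whereas the actual trace is usually larger. We ask when the analytic problem reduces to the Sobolev problem for \emph{all} data.

\subsection{Main results}
Let $\tau_a$ be the involution of $\DD$ exchanging $0$ and $a$. Put $\rho(z,a)=|\tau_a(z)|$ and $\Delta(a,s)=\{z:\rho(z,a)<s\}$. Throughout,
\[K=\cZ\cup E,\]
where $\cZ=\{z_j\}\subseteq\DD$ is separated in the metric $\rho$ and $E\subseteq\TT$ is a Borel set. Either may be empty. Fix $0<r\le1/10$ so that the discs $\Delta(z_j,2r)$ are disjoint, and write $\Delta(a)=\Delta(a,r)$ and $\Delta_j=\Delta(z_j)$.

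Functions in $H_1$ have boundary values quasi-everywhere (q.e.), that is, outside a set of logarithmic capacity zero. The trace $\Tr u$ consists of the values $u(z_j)$ and of $u|_E$, taken q.e. We compare
\[X_\cD=\{\Tr f:f\in\cD\},\qquad X_1=\{\Tr u:u\in H_1,\ u\text{ constant on each }\Delta_j\}.\]
One always has $X_\cD\subseteq X_1$.

Write $D(u)=\int_\DD|\nabla u|^2dA$. The capacity of the condenser with plates $\Delta(b)$ and $E\cup\bigcup\Delta_j$ is
\[\gamma(b)=\inf\Big\{D(\varphi):\varphi\in H_1,\ \varphi=1\text{ on }\Delta(b),\ \varphi=0\text{ on }\bigcup\Delta_j\text{ and q.e. on }E\Big\},\]
with $\inf\emptyset=\infty$. We say that $K$ is \emph{capacitarily porous}, or simply \emph{porous}, if for every $\varepsilon>0$ there is $t(\varepsilon)<1$ such that
\begin{equation}\tag{CP}\label{CP}
\text{for every }a\in\DD\text{ there is }b\text{ with }\rho(a,b)\le t(\varepsilon)\text{ and }\gamma(b)\le\varepsilon .
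\end{equation}
Thus, within a bounded hyperbolic distance of any point, there is a place that is almost insulated from $K$. The condition is M\"obius invariant and passes to subsets. It allows $K$ to have positive capacity, to have infinite measure, or to accumulate on the whole circle.

\begin{theorem}\label{A}
The following are equivalent.
\begin{enumerate}
\item $X_\cD=X_1$.
\item $\Phi\circ w\in X_\cD$ for every $w\in X_\cD$ and every Lipschitz map $\Phi:\CC\to\CC$.
\item $X_\cD$ is closed under complex conjugation.
\item $K$ satisfies \eqref{CP}.
\end{enumerate}
In this case there is a linear map $u\mapsto f\in\cD$, defined on the functions $u\in H_1$ that are constant on each $\Delta_j$, with $\Tr f=\Tr u$ and $D(f)\le CD(u)$. The constant depends only on $r$ and $t(\cdot)$.
\end{theorem}

Condition (3) does not mention $H_1$, and it shows that \eqref{CP} is the exact limit of real-variable descriptions of the trace. If $K$ is not porous, no criterion involving only the moduli of the data and of their differences can describe $X_\cD$.

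Sufficiency comes from an estimate for the $\db$ equation with prescribed zeros.

\begin{theorem}\label{B}
Let $K$ be porous, and let $g\in L^2(\DD)$ vanish on $\bigcup\Delta_j$. There is $v\in H_1$ with
\[\db v=g,\qquad \Tr v=0,\qquad D(v)\le C\|g\|_{L^2}^2,\]
where $C$ depends only on $r$ and $t(\cdot)$.
\end{theorem}

Such a $v$ is analytic on each $\Delta_j$, so its trace is defined.

\subsection{Connections with onto interpolation}
Let $E=\emptyset$. For $i\le n$, let $e_i$ minimize $D$ among the functions equal to $\delta_{ik}$ on $\Delta_k$ for all $k\le n$. The numbers $c^{(n)}_{ij}=-\int\nabla e_i\cdot\nabla e_j\,dA$, $i\ne j$, are the mutual capacitances of the first $n$ discs. They are nonnegative.

\begin{colo}\label{C}
Let $\cZ$ be porous. This holds in particular if $\cZ$ is weakly separated and has finite measure.
\begin{enumerate}
\item There is $f\in\cD$ with $f(z_j)=w_j$ for all $j$ if and only if
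\[\sup_n\sum_{i<j\le n}c^{(n)}_{ij}|w_i-w_j|^2<\infty.\]
\item $\cZ$ is onto interpolating for $\cD$ if and only if it is weakly separated and satisfies {\rm(CC)}.
\end{enumerate}
\end{colo}

Part (2) contains the main theorem of \cite{Ch} and covers sequences of infinite measure. Some hypothesis is needed in it, so the question from \cite{Ch} has a negative answer.

\begin{prop}\label{D}
There is a sequence which is onto interpolating for $H_1$, and on which no nonzero function in $\cD$ vanishes.
\end{prop}

\subsection{Other results}
Theorem \ref{A} also reduces the Nevanlinna--Pick problem for multipliers to a real-variable one.

\begin{colo}\label{E}
Let $K$ be porous. Then $w$ is the trace of a multiplier of $\cD$ if and only if $wX_1\subseteq X_1$.
\end{colo}

Its dual form is an inequality of F.~and M.~Riesz type. Call a complex measure $\nu$ on $K$ \emph{admissible} if $\nu|_\cZ$ has finite support and the restriction of $|\nu|$ to $E$ has finite logarithmic energy.

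\begin{colo}\label{F}
$K$ is porous if and only if there is $C$ such that, for every admissible $\nu$,
\[\sum_{n\ge0}\frac1{n+1}\Big|\int\bar z^n\,d\nu\Big|^2\le C\sum_{n\ge0}\frac1{n+1}\Big|\int z^n\,d\nu\Big|^2 .\]
\end{colo}

\subsection{Organization of the paper}
Section \ref{s2} contains the capacity estimates, including the necessity of \eqref{CP}. In Section \ref{s3} we construct a single outer function adapted to all of $K$. Section \ref{s4} proves Theorems \ref{A} and \ref{B}, and Section \ref{s5} proves the remaining statements.

The scheme of solving a $\db$ equation after division by an outer function is Dyn'kin's. In his setting the modulus of that function is a power of the distance to $E$. Here the distance is replaced by the solution of a mixed boundary value problem, whose boundary term is suggested by Carleson's formula \cite{C60}. Deriving Hardy inequalities from positive supersolutions is a standard device; see \cite{An,MV}.

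\subsection{Notation}
We write $dA$ for area, $ds$ for arc length, $\omega_a$ for harmonic measure at $a$, and $P_a(\zeta)=(1-|a|^2)/|\zeta-a|^2$. Constants in $\lesssim$ and $\approx$ depend only on $r$ and, when \eqref{CP} is assumed, on $t(\cdot)$.

\section{Condensers and capacity}\label{s2}

We use the standard properties of quasi-continuous representatives \cite{AH}. Norm convergence in $H_1$ implies q.e.\ convergence of a subsequence on $\TT$. Inequalities that hold a.e.\ in $\DD$ hold q.e.\ on $\TT$. For harmonic functions, the boundary values are the radial limits q.e. In particular,
\[H_{1,E}=\{\varphi\in H_1:\varphi=0\text{ q.e. on }E\}\]
is closed in $H_1$. Test functions for $\gamma(b)$ may be taken with $0\le\varphi\le1$.

For $s<S$, the \emph{logarithmic cutoff} centred at $b$ equals $1$ for $|z-b|\le s$, vanishes for $|z-b|\ge S$, and has energy at most $2\pi/\log(S/s)$.

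\subsection{Flattening}

\begin{lem}\label{flat}
Let $u\in H_1$ be harmonic. There is $\tilde u\in H_1$ such that $\tilde u=u(z_j)$ on $\Delta_j$, $\tilde u=u$ off $\bigcup\Delta(z_j,2r)$ and q.e.\ on $\TT$, and
\[\int_{\Delta(z_j,2r)}|\nabla\tilde u|^2dA\lesssim\int_{\Delta(z_j,2r)}|\nabla u|^2dA\quad\text{for all }j.\]
In particular $X_\cD\subseteq X_1$.
\end{lem}

\begin{proof}
Take a smooth $\chi$ equal to $1$ on $|z|\le r$ and supported in $|z|<2r$. Put
\[\tilde u=u+\sum_j(\chi\circ\tau_{z_j})\,(u(z_j)-u).\]
The estimate follows from conformal invariance and the Poincar\'e inequality. The series converges in energy and its terms have compact support, so its sum vanishes q.e.\ on $\TT$.
\end{proof}

\subsection{Conjugation and condenser capacity}

\begin{prop}\label{nec}
If $X_\cD$ is closed under conjugation, then $K$ is porous.
\end{prop}

\begin{proof}
The kernel $\cD_0$ of $\Tr$ in $\cD$ is closed. By the closed graph theorem, conjugation of traces is bounded on $\cD/\cD_0$. Since $\|\tau_a\|^2=2$, there is $M$ with the following property: for each $a$ there is $f\in\cD$ such that $v=f-\overline{\tau_a}$ satisfies $\Tr v=0$ and $D(v)\le M^2$.

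Compose with $\tau_a$, and keep the notation for the transformed objects. Now $v$ is an analytic function minus $\bar z$. We must find $b$ with $\gamma(b)\le\varepsilon$ and with $1-|b|$ depending only on $\varepsilon,M,r$.

Let $R\ge2$ and $0<\delta\le1/2$. For $|b|=1-\delta$ put
\[e(b)=\int_{\DD\cap\{|z-b|\le4R\delta\}}|\nabla v|^2dA.\]
On this circle the mean of $e$ is $\lesssim R\delta M^2$. The mean of $|v|^2$ is at least $1/4$, because of the term $\bar z$. So there is $b$ on the circle with
\begin{equation}\label{goodb}
v(b)\neq0,\qquad e(b)\lesssim R\delta M^2|v(b)|^2 .
\end{equation}
The oscillation of $v$ on $\Delta(b,1/2)$ is $\lesssim e(b)^{1/2}$. If $R\delta M^2$ is small, then $|v|\ge|v(b)|/2$ on that disc. It therefore contains no $z_j$, and $\tilde v=v$ on $\Delta(b)$.

Let $\chi$ be the logarithmic cutoff at $b$ with radii $\delta$ and $R\delta$. Then
\[\varphi=\chi\,\min\{1,\,2|\tilde v|/|v(b)|\}\]
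is a test function for $\gamma(b)$. Each disc $\Delta(z_j,2r)$ that meets the support of $\chi$ lies in $\{|z-b|\le4R\delta\}$. By Lemma \ref{flat} and \eqref{goodb},
\[\gamma(b)\lesssim\frac1{\log R}+R\delta M^2 .\]
Choose $R$ large and then $\delta$ small.
\end{proof}

\subsection{Porosity implies the Carleson condition}

\begin{lem}\label{carl}
If $K$ is porous, then
\begin{equation}\label{CM}
\sum_j\big(1-\rho(z,z_j)^2\big)\lesssim1,\qquad z\in\DD .
\end{equation}
\end{lem}

\begin{proof}
By M\"obius invariance it suffices to bound $\sum(1-|z_j|)$. By separation we may discard the points with $|z_j|<1/2$. For $|a|\ge1/2$, let $I(a)$ be the arc of those $\zeta\in\TT$ whose radius meets $\Delta(a)$. Then $|I(a)|\approx1-|a|$.

Let $\varepsilon_0$ be small, depending only on $r$. Apply \eqref{CP} at a point on the radius through $z_j$, at a large fixed hyperbolic distance beyond $z_j$. This gives $b_j$ with
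\[|b_j|\ge\tfrac12,\qquad I(b_j)\subseteq I(z_j),\qquad 1-|b_j|\approx1-|z_j|,\qquad\gamma(b_j)\le\varepsilon_0 .\]
Let $A_j$ be the set of $\zeta\in I(b_j)$ whose radius meets no $\Delta_k$ after entering $\Delta(b_j)$.

For almost every $\zeta\in I(b_j)\setminus A_j$, a test function for $\gamma(b_j)$ falls from $1$ to $0$ along a radial segment of length $O(1-|b_j|)$. Applying Cauchy--Schwarz on each segment and integrating in $\zeta$ gives
\[|I(b_j)\setminus A_j|\le C_r\,\varepsilon_0(1-|b_j|).\]
For small $\varepsilon_0$ we conclude that $|A_j|\gtrsim1-|z_j|$.

Suppose $\zeta\in A_j\cap A_k$. The radius to $\zeta$ meets $\Delta_k$, and it must do so before entering $\Delta(b_j)$. Hence $1-|z_k|\gtrsim1-|z_j|$, and by symmetry the two are comparable. Both discs meet the same radius, so $d_h(z_j,z_k)\lesssim1$. By separation the sets $A_j$ have bounded overlap. Therefore $\sum(1-|z_j|)\lesssim\sum|A_j|\lesssim1$.
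\end{proof}

\section{Constructing the building block}\label{s3}

In this section $K$ is porous and $\cZ$ is \emph{finite}. The constants do not depend on the number of its points. We exclude the trivial case in which $\cZ$ is empty and $E$ has capacity zero.

Let $B$ be the Blaschke product with zeros $\cZ$. On $\TT$ put $V=|B'|=\sum_jP_{z_j}$, and define
\[Q(\varphi)=D(\varphi)+\int_\TT V|\varphi|^2ds .\]
Then $Q^{1/2}$ is an equivalent norm on $H_{1,E}$; we use this only qualitatively. We write $Q(\cdot,\cdot)$ and $D(\cdot,\cdot)$ for the associated bilinear forms on real functions.

\begin{lem}\label{blaschke}
Let $\varphi\in H_1$ be real.
\begin{enumerate}
\item $|B|\gtrsim1$ outside $\bigcup\Delta_j$.
\item If $\varphi=0$ on $\bigcup\Delta_j$, then $Q(\varphi)\lesssim D(\varphi)$.
\item $\int_\DD|B'|^2\varphi^2dA\le Q(\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from \eqref{CM}, since $\log(1/\rho)\lesssim1-\rho^2$ for $\rho\ge r$.

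(2) Let $p$ be the Poisson extension of $\varphi|_\TT$. The Littlewood--Paley formula gives
\[\int_\TT\varphi^2P_{z_j}ds\lesssim p(z_j)^2+\int_\DD|\nabla p|^2\big(1-\rho(z,z_j)^2\big)dA .\]
By \eqref{CM}, the sum of the last integrals is $\lesssim D(p)\le D(\varphi)$. Also $p=p-\varphi$ on $\Delta_j$, and $p-\varphi$ vanishes on $\TT$. The mean value property and Hardy's inequality give
\[\sum_jp(z_j)^2\lesssim\int_\DD\frac{(p-\varphi)^2}{(1-|z|)^2}dA\lesssim D(p-\varphi)\le D(\varphi).\]

(3) The Laplacian of $|B|^2$ is $4|B'|^2$, and its outer normal derivative is $2V$. By Green's formula,
\begin{align*}
4\int_\DD|B'|^2\varphi^2dA&=2\int_\TT V\varphi^2ds-\int_\DD\nabla|B|^2\cdot\nabla\varphi^2\,dA\\
&\le2\int_\TT V\varphi^2ds+2\int_\DD|B'|^2\varphi^2dA+2D(\varphi).\qedhere
\end{align*}
\end{proof}

\subsection{A mixed boundary value problem}
By Lemma \ref{blaschke}(2) we can fix $\varepsilon_1>0$, depending only on $r$ and $t(\cdot)$, with the following property. Whenever $\gamma(b)\le\varepsilon_1$, there is a test function $0\le\varphi_b\le1$ for $\gamma(b)$ with
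\begin{equation}\label{small}
5\log(1/r)\,Q(\varphi_b)\le\pi/4 .
\end{equation}
Theorem \ref{B} is M\"obius invariant, so we may and do assume that $\gamma(0)\le\varepsilon_1$.

Let $h\in H_{1,E}$ be the real function determined by
\begin{equation}\label{h}
Q(h,\varphi)=\frac1{2\pi}\int_\TT\varphi\,ds\qquad\text{for all real }\varphi\in H_{1,E}.
\end{equation}
Testing with compactly supported functions shows that $h$ is harmonic in $\DD$. Testing with the negative part of $h$ shows that $h\ge0$.

Let $\sigma$ be normalized arc length on $|z|=1/2$, and put
\[\eta=\frac1{2\pi}\min\Big\{\log\frac1{|z|},\,\log2\Big\},\qquad U=h+\eta\in H_{1,E}.\]
Green's formula gives $D(\eta,\varphi)=\int\varphi\,d\sigma-\frac1{2\pi}\int_\TT\varphi\,ds$. Hence
\begin{equation}\label{U}
Q(U,\varphi)=\int\varphi\,d\sigma\qquad\text{for all real }\varphi\in H_{1,E}.
\end{equation}

\begin{lem}\label{hprop}
The function $h$ has the following properties.
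\begin{enumerate}
\item $h(0)\gtrsim1$ and $h\le U\lesssim h$.
\item $\int_\DD|\nabla\log h|^2\varphi^2dA\le4Q(\varphi)$ for all bounded real $\varphi\in H_{1,E}$.
\item $h(z)\lesssim h(w)\,\dfrac{|1-\bar wz|}{1-|w|}$ for all $z,w\in\DD$. In particular $h$ is bounded.
\item There are $\alpha,\beta\in(0,1)$, depending only on $r$ and $t(\cdot)$, such that
\[\omega_a\{\zeta\in\TT:h(\zeta)\ge\beta h(a)\}\ge\alpha\qquad\text{for all }a\in\DD .\]
\end{enumerate}
\end{lem}

\begin{proof}
We shall use the following consequence of Cauchy--Schwarz, valid for $\Psi\ge0$:
\begin{equation}\label{rays}
\int_\TT\Big(\int_r^1\Psi(x\zeta)\,dx\Big)^2ds(\zeta)\le\log(1/r)\int_\DD\Psi^2dA .
\end{equation}

(1) By \eqref{small} and \eqref{rays}, $\varphi_0\ge1/2$ on at least half of $\TT$. Since $h(0)=Q(h)$, equation \eqref{h} gives
\[1/16\le Q(h,\varphi_0)^2\le h(0)\,Q(\varphi_0).\]
So $h(0)\gtrsim1$. Harnack's inequality now gives $h\gtrsim1-|z|\gtrsim\eta$.

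(2) For $\epsilon>0$, test \eqref{h} with $\varphi^2/(h+\epsilon)\ge0$. The quantity $Y=\int\varphi^2|\nabla h|^2(h+\epsilon)^{-2}dA$ then satisfies
\[Y\le2Y^{1/2}D(\varphi)^{1/2}+\int_\TT V\varphi^2ds .\]
Thus $Y\le4Q(\varphi)$. Let $\epsilon\to0$.

(3) Let $\chi\ge0$ be smooth on $\overline\DD$ and zero for $|z|\le1/2$. Test \eqref{U} with $\chi\min\{U/\epsilon,1\}\in H_{1,E}$. Discarding two nonnegative terms gives
\[\int_\DD\min\{U/\epsilon,1\}\,\nabla U\cdot\nabla\chi\,dA\le0.\]
Letting $\epsilon\to0$, we get $D(U,\chi)\le0$. Consequently the extension of $U$ by $U(1/\bar z)=U(z)$ is subharmonic in $1/2<|z|<2$.

Suppose $1-|z|\le\ell\le1/8$, and put $z'=(1-\ell)z/|z|$. The sub-mean value inequality and (1) give
\begin{equation}\label{down}
h(z)\lesssim\ell^{-2}\int_{\DD\cap\{|\xi-z|\le3\ell\}}h\,dA\lesssim h(z').
\end{equation}
The last step holds for every positive harmonic function, because the integral of $P_\xi(\zeta)$ over these $\xi$ is $\lesssim\ell^2P_{z'}(\zeta)$.

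If $|1-\bar wz|\le1/8$, take $\ell=|1-\bar wz|$. Then $|1-\bar wz'|\lesssim\ell$, and Harnack's inequality gives
\[\frac{h(z')}{h(w)}\le\frac{4|1-\bar wz'|^2}{(1-|z'|^2)(1-|w|^2)}\lesssim\frac{\ell}{1-|w|}.\]
If $|1-\bar wz|>1/8$, use \eqref{down} with $\ell=1/8$ and Harnack's inequality to get $h(z)\lesssim h(0)\lesssim h(w)/(1-|w|)$.

(4) Given $a$, choose $b$ with $\rho(a,b)\le t(\varepsilon_1)$ and $\gamma(b)\le\varepsilon_1$. By (2),
\[\int_\DD\big(|\nabla\varphi_b|^2+\varphi_b^2|\nabla\log h|^2\big)dA\le5Q(\varphi_b).\]
The integral is conformally invariant, so we may compose with $\tau_b$ and apply \eqref{rays} and \eqref{small}. Consider the geodesic rays from $b$. For a set of endpoints of $\omega_b$-measure at least $1/2$, both $|\nabla\varphi_b|$ and $\varphi_b|\nabla\log h|$ have integral at most $1/2$ along the part of the ray outside $\Delta(b)$.

On almost every such ray $\varphi_b\ge1/2$, so $\log h$ varies by at most $1$ outside $\Delta(b)$. Using Harnack's inequality in $\Delta(b)$, we obtain
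\[\omega_b\{h\ge h(b)/4\}\ge1/2.\]
Finally, $h(a)\approx h(b)$ and $\omega_a\approx\omega_b$.
\end{proof}

\subsection{The outer function}
The function $h$ is harmonic, while we need the modulus of an analytic function. Property (4) provides one. It is a conformally invariant $A_\infty$ condition, and the first part of the next proof is a John--Nirenberg iteration.

\begin{prop}\label{outer}
There is an outer function $F$ with $|F|\le h\lesssim|F|$ in $\DD$, such that
\begin{equation}\label{hardy}
\int_\DD\Big|\frac{F'}{F}\Big|^2\varphi^2dA\lesssim Q(\varphi)\qquad\text{for all bounded real }\varphi\in H_{1,E}.
\end{equation}
\end{prop}

\begin{proof}
Run Brownian motion from $a$ until it exits $\DD$. Along the path, $h$ is a bounded continuous martingale converging to the value of $h$ at the exit point. Put $\lambda=\alpha\beta/2$.

Once the martingale has reached $\lambda h(a)$, the conditional probability that it ends at or above $\beta h(a)$ is at most $\lambda/\beta=\alpha/2$. By Lemma \ref{hprop}(4), the unconditional probability of ending there is at least $\alpha$. Hence the probability of reaching $\lambda h(a)$ before the exit is at most $1-\alpha/2$. This holds for every starting point, so the strong Markov property gives
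\[\omega_a\{h<\lambda^kh(a)\}\le(1-\alpha/2)^k,\qquad k\ge0 .\]
Therefore $\log h\in L^1(\TT)$. Let $F$ be the outer function with $|F|=h$ on $\TT$. Summing the last estimate, and using Jensen's inequality for the lower bound, we find that $G=\log h-\log|F|$ satisfies
\[0\le G\le\frac2\alpha\log\frac1\lambda .\]

The Laplacian of $G$ is $-|\nabla\log h|^2$, and $G$ has radial limits zero a.e. Being bounded, $G$ is the Green potential of $|\nabla\log h|^2dA$. For $x<1$, let $G_x$ be the Green potential of the restriction of this measure to $|z|<x$. Then $0\le G_x\le G$, the gradient of $G_x$ is bounded, and $G_x=0$ on $\TT$. Testing its equation with $G_x\varphi^2$ gives
\[\int_\DD|\nabla G_x|^2\varphi^2dA\le\|G\|_\infty\int_\DD|\nabla\log h|^2\varphi^2dA+2\|G\|_\infty\int_\DD|\varphi|\,|\nabla G_x|\,|\nabla\varphi|\,dA .\]
Cauchy--Schwarz and Lemma \ref{hprop}(2) yield $\int|\nabla G_x|^2\varphi^2dA\lesssim Q(\varphi)$. As $x\to1$, $\nabla G_x\to\nabla G$ locally uniformly. By Fatou's lemma the same bound holds for $G$. Since $|F'/F|\le|\nabla\log h|+|\nabla G|$, we obtain \eqref{hardy}.
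\end{proof}

\section{Interpolation in $\cD$ on porous sets}\label{s4}

We keep the notation of Section \ref{s3} for one more lemma.

\begin{lem}\label{dbar}
For $q\in C_c^\infty(\DD)$ there is $\psi\in C^\infty(\overline\DD)$ with
\[\db\psi=q,\qquad\int_\DD|\nabla\psi|^2h^2dA\lesssim\int_\DD|q|^2h^2dA .\]
\end{lem}

\begin{proof}
Put $\psi(z)=\frac1\pi\int_\DD k(z,w)q(w)\,dA(w)$, where
\[k(z,w)=\frac{1-|w|^2}{(z-w)(1-\bar wz)}=\frac1{z-w}+\frac{\bar w}{1-\bar wz}.\]
Then $\psi$ is smooth on $\overline\DD$ and $\db\psi=q$. It remains to estimate $\partial\psi$. We use two classical facts: the Beurling transform is bounded on $L^2(\CC)$, and the operator $T$ with kernel $|1-\bar wz|^{-2}$ is bounded on $L^2(\DD)$.

Cover $\DD$ by discs $\Delta(a,1/4)$ such that the discs $\Delta(a,1/2)$ have bounded overlap. For each $a$ write $\psi=\psi_1+\psi_2$, where $\psi_1$ comes from the restriction of $q$ to $\Delta(a,1/2)$. By the second expression for $k$, the two facts above, and Harnack's inequality,
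\[\int_{\Delta(a,1/4)}|\partial\psi_1|^2h^2dA\lesssim\int_{\Delta(a,1/2)}|q|^2h^2dA .\]
If $z\in\Delta(a,1/4)$ and $w\notin\Delta(a,1/2)$, the first expression gives
\[|\partial_zk(z,w)|\lesssim\frac{1-|w|}{|1-\bar wz|^3}.\]
By Lemma \ref{hprop}(3), $h|\partial\psi_2|\lesssim T(h|q|)$ on $\Delta(a,1/4)$. Sum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\cZ$ is empty and $E$ has capacity zero, the Cauchy transform of $g$ is a solution. We exclude this case.

Suppose first that $\cZ$ is finite and that $g\in C_c^\infty(\DD)$ vanishes on $\bigcup\Delta_j$. Apply Lemma \ref{dbar} to $q=g/(BF)$. Since $|B|\gtrsim1$ on the support of $g$ and $|F|\approx h$,
\begin{equation}\label{psi}
\int_\DD|\nabla\psi|^2h^2dA\lesssim\|g\|_{L^2}^2 .
\end{equation}
Subtract a constant from $\psi$ so that $\int\psi\,d\sigma=0$, and put
\[v=BF\psi,\qquad\varphi=U|\psi| .\]
Then $\db v=g$ and $v(z_j)=0$. The function $\varphi$ is bounded, it belongs to $H_{1,E}$, and $|v|\le|F\psi|\le\varphi$.

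Expanding the gradient of $U\psi$ and using \eqref{U}, we get
\[Q(\varphi)\le Q(U\psi)=\int_\DD U^2|\nabla\psi|^2dA+Q(U,U|\psi|^2)=\int_\DD U^2|\nabla\psi|^2dA+\int U|\psi|^2d\sigma .\]
On $|z|\le1/2$ we have $U\approx h(0)\gtrsim1$. The Poincar\'e inequality on that disc bounds the last term by a constant times $\int h^2|\nabla\psi|^2dA$. Thus \eqref{psi} and $U\lesssim h$ give
\[Q(\varphi)\lesssim\|g\|_{L^2}^2 .\]
Now
\[|\nabla v|\lesssim|B'|\varphi+|F'/F|\,\varphi+h|\nabla\psi| .\]
The three terms are estimated by Lemma \ref{blaschke}(3), \eqref{hardy} and \eqref{psi}. Hence $v\in H_1$ and $D(v)\lesssim\|g\|_{L^2}^2$. Since $|v|\le\varphi$, we also have $v=0$ q.e.\ on $E$.

For general $g$ and finite $\cZ$, approximate $g$ in $L^2$ by functions of the kind just treated. For infinite $\cZ$, solve the problem for $\{z_1,\dots,z_n\}\cup E$; these sets are porous with the same $t(\cdot)$. In both cases the solutions have bounded energy, and they vanish at $z_1$ or q.e.\ on a fixed set of positive capacity. So they are bounded in $H_1$, and we may take a weak limit. The equation, the estimate and membership in $H_{1,E}$ pass to the limit. So does the condition $v(z_j)=0$, because the solutions are eventually analytic on $\Delta_j$.
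\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lipschitz maps operate on $H_1$, so (1) implies (2). Clearly (2) implies (3), and (3) implies (4) by Proposition \ref{nec}.

Assume (4), and let $u\in H_1$ be constant on each $\Delta_j$. Then $g=\db u$ vanishes on these discs. Let $v$ be given by Theorem \ref{B}. The function $f=u-v$ is analytic, $\Tr f=\Tr u$, and $D(f)\lesssim D(u)$. Together with Lemma \ref{flat} this proves (1). Choosing the interpolant of least energy makes $u\mapsto f$ linear. (In the trivial case take $f=0$.)
\end{proof}

\section{Some remarks on the porosity condition}\label{s5}

\subsection{Stronger conditions implying porosity}
Suppose that every arc contains a subarc of comparable length whose Carleson box misses $K$. Then \eqref{CP} holds. Indeed, place $b$ close to the midpoint of the subarc and use a logarithmic cutoff.

For example, take the middle-thirds Cantor set on an arc. For each gap, of length $\ell$, put a point at distance $\ell^2$ from $\TT$ on the radius through its midpoint. This sequence is porous and has infinite measure. Apart from finitely many points, logarithmic cutoffs with disjoint supports solve the onto interpolation problem in $H_1$. By Theorem \ref{A} the sequence is onto interpolating for $\cD$.

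\begin{lem}\label{finite}
A weakly separated sequence of finite measure is porous.
\end{lem}

\begin{proof}
Put $n_j=1+d_h(0,z_j)$, so that $d_h(z_i,z_j)\ge c\max\{n_i,n_j\}$ for $i\ne j$. If $b$ is far from all the $z_j$, a logarithmic cutoff gives a test function of energy $\lesssim1/d_h(b,z_j)$ for each single disc $\Delta_j$. Taking the infimum of these functions, we get
\[\gamma(b)\lesssim\sum_j\frac1{d_h(b,z_j)}.\]
Given a small $\varepsilon$, choose $R\ge1/\varepsilon$ such that $\sum_{n_j\ge4R/c}1/n_j\le c\varepsilon$.

Let $a\in\DD$. At most one index $i$ satisfies $d_h(a,z_i)<cn_i/2$. Choose $b$ with $d_h(a,b)=R$ and, if such an $i$ exists, with $d_h(b,z_i)\ge R$. This index contributes at most $\varepsilon$ to the sum. Every other index with $n_j\ge4R/c$ has $d_h(b,z_j)\ge cn_j/4$, so these contribute at most $4\varepsilon$. The finitely many remaining indices contribute at most $\varepsilon$, provided that $a$ lies outside a fixed compact set. Every point of that compact set is within a fixed hyperbolic distance of a point outside it. This proves \eqref{CP}.
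\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C}]
The opening assertion is Lemma \ref{finite}.

(1) Let $\mathcal E_n(w)$ be the least energy of a function equal to $w_j$ on $\Delta_j$ for $j\le n$. This is the quadratic form $D(\sum w_je_j)$. It vanishes on constants, so
\[\mathcal E_n(w)=\sum_{i<j\le n}c^{(n)}_{ij}|w_i-w_j|^2 .\]
Applying $\mathcal E_n(|w|)\le\mathcal E_n(w)$ to a difference of two coordinate vectors shows that $c^{(n)}_{ij}\ge0$. By weak compactness, $w\in X_1$ if and only if $\sup_n\mathcal E_n(w)<\infty$. Now use Theorem \ref{A}.

(2) By Theorem \ref{A}, $\cZ$ is onto interpolating for $\cD$ exactly when it is so for $H_1$. The size of the discs does not matter here: $r$ may be decreased at will, and condition (3) of Theorem \ref{A} does not involve it. By the $H_1$ theorem of \cite{Ch}, which assumes nothing about the measure, the latter property is equivalent to weak separation and (CC).
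\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The trace of a multiplier maps $X_\cD=X_1$ into itself. Conversely, let $wX_1\subseteq X_1$. By the closed graph theorem, multiplication by $w$ defines a bounded operator on $\cD/\cD_0$. It commutes with the operators induced by multipliers.

The space $\cD$ has a complete Pick kernel \cite{AM}, and $\cD_0$ is invariant under multipliers. The commutant lifting theorem \cite{BTV} says that, in this situation, every such operator is induced by a multiplier $m$. Applying it to the constant $1$ gives $\Tr m=w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{F}]
The two sums are the square norms of the functionals $g\mapsto\int\bar g\,d\nu$ and $f\mapsto\int f\,d\nu$ on $\cD$.

If $K$ is porous, each $g\in\cD$ has a companion $f\in\cD$ with $\Tr f=\overline{\Tr g}$ and $\|f\|\le C\|g\|$. This gives the inequality. Conversely, the inequality and the Hahn--Banach theorem provide, for each $g\in\cD$, an $f\in\cD$ with $\int(f-\bar g)\,d\nu=0$ for all admissible $\nu$. Every Borel set of positive capacity carries a probability measure of finite energy. It follows that $\Tr f=\overline{\Tr g}$, and Proposition \ref{nec} applies.
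\end{proof}

\subsection{A negative result}
The construction follows the idea of Carleson's uniqueness sets \cite{C52}.

\begin{proof}[Proof of Proposition \ref{D}]
For $k\ge2$ let $J_k=\{e^{i\theta}:2^{-k}\le\theta\le\frac32\,2^{-k}\}$ and $n_k=4^k$. Divide $J_k$ into equal arcs of length between $e^{-n_k}$ and $2e^{-n_k}$. On the radius through the midpoint of each arc, put a point at distance $e^{-2n_k}$ from $\TT$. Let $\cZ$ be the set of all these points.

At a point $z_j$ of the $k$-th group take the logarithmic cutoff $\chi_j$ with radii $e^{-2n_k}$ and $e^{-n_k}/3$. These functions have disjoint supports, $\chi_j=1$ on $\Delta_j$, and $\|\chi_j\|_{H_1}^2\lesssim1/n_k\approx1/d(z_j)$. The series $\sum w_j\chi_j$ shows that $\cZ$ is onto interpolating for $H_1$.

Let $f\in\cD$ vanish on $\cZ$. Let $A$ be one of the small arcs in $J_k$, and let $S(A)$ be its Carleson box. The zero in $S(A)$ is joined to the upper half of the box by a chain of $O(n_k)$ Whitney discs. The Poincar\'e inequality along this chain gives
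\[\frac1{|A|}\int_A|f|^2ds\lesssim n_k\int_{S(A)}|f'|^2dA .\]
Summing over $A$, we get $\int_{J_k}|f|^2ds\lesssim n_ke^{-n_k}\|f\|^2$. By Jensen's inequality,
\[\int_{J_k}\log|f|^2ds\le|J_k|\log\frac{Cn_ke^{-n_k}\|f\|^2}{|J_k|}\longrightarrow-\infty,\]
because $n_k|J_k|\to\infty$. So $\log|f|$ is not integrable, and $f=0$.
\end{proof}

This sequence is weakly separated and satisfies (CC), by the $H_1$ theorem of \cite{Ch}. It is not onto interpolating for $\cD$. Otherwise some $f\in\cD$ would vanish at every node except $z_1$, and $(z-z_1)f$ would contradict the proposition.

\subsection*{Concluding remarks}
Theorem \ref{A} decides when the whole Sobolev trace is analytic. It does not characterize the onto interpolating sequences among the non-porous ones, since onto interpolation concerns only part of the trace. It would be interesting to know whether Theorem \ref{A} holds, with the corresponding capacities, for weighted Dirichlet spaces and for analytic Besov spaces. Our proof uses conformal invariance and the harmonicity of $h$, and the latter is lost in those settings.

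\end{document}
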